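\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\numberwithin{equation}{section}

\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\R}{{\mathbb R}}

\title[Stable blow up via the Riemann function]{Stable blow up for supercritical
wave equations via the Riemann function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Donninger and Sch\"orkhuber that the ODE
blow up solution of
\[ \partial_t^2\psi-\Delta\psi=|\psi|^{p-1}\psi,\qquad p>3, \]
in three space dimensions is stable under radial perturbations in the higher
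energy norm. The Riemann function of the linearized equation is a Legendre
function, and its even part is a bounded kernel plus a kernel of rank one.
Stability then follows from a contraction in the supremum norm on the backward
lightcone. No semigroup theory or spectral theory is needed, and the
$\varepsilon$-loss in the original convergence rate disappears.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns real-valued radial solutions $\psi=\psi(t,r)$, $r=|x|$, of
\begin{equation}\label{eq:main}
\partial_t^2\psi-\Delta\psi=|\psi|^{p-1}\psi,\qquad x\in\R^3,
\end{equation}
with a fixed exponent $p>3$. This range contains the energy critical power $p=5$
and all supercritical powers $p>5$. Set
\[ a:=\tfrac{2}{p-1}\in(0,1),\qquad \nu:=1+a\in(1,2),\qquad
c:=(a\nu)^{\frac1{p-1}}. \]
For each $T>0$, Eq.~\eqref{eq:main} has the \emph{ODE blow up solution}
\[ \psi^T(t,r):=c\,(T-t)^{-a}. \]
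We extend radial functions evenly to $r<0$, so that the backward lightcone of the
point $(T,0)$ becomes the triangle
\[ \mc C_T:=\{(t,r): 0\le t<T,\ |r|\le T-t\}. \]
Donninger and Sch\"orkhuber \cite{DS14} proved that $\psi^T$ is stable in
$\mc C_T$. Our purpose is to give an elementary proof of their theorem. We obtain
it in the following slightly stronger form, which is made precise in
Theorem~\ref{thm:main}.

\begin{theorem}[Main theorem, qualitative version]
Let $p>3$. Radial data close to those of $\psi^1$ in the higher energy norm
produce a solution which, for some $T$ close to $1$, exists in $\mc C_T$ and
differs there from $\psi^T$ by a small bounded function.
\end{theorem}

\subsection{Brief history of the problem}
Numerical work of Bizo\'n, Chmaj, and Tabor \cite{BCT04} indicates that $\psi^T$
is the generic blow up profile. For $p\le3$, Merle and Zaag \cite{MZ03,MZ05}
showed that blow up occurs at the rate of $\psi^T$, and radial stability in the
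energy space was proved in \cite{DS12}. The proof for $p>3$ in \cite{DS14} works
in similarity coordinates. It constructs a semigroup by the Lumer--Phillips
theorem, finds the unstable spectrum from a hypergeometric connection problem,
shows that the unstable eigenvalue is algebraically simple, and turns resolvent
bounds into decay by the Gearhart--Pr\"uss--Greiner theorem.

This approach has since been extended to nonradial data \cite{DS16}, to odd
dimensions \cite{DS17}, to perturbed equations \cite{DW20}, and to data of
critical regularity \cite{Don17,Wal24}. Ostermann \cite{Ost24} streamlined it and
covered all dimensions and powers, see also \cite{Liu25}. These proofs all rest
on the spectral analysis of a semigroup generator. Recently, Kadar and Li
\cite{KL26} used energy estimates to prove stability of the whole blow up
surface. Their theorem needs data of very high Sobolev regularity and so does not
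contain the result of \cite{DS14}.

The tools of the present paper are older. The Riemann function that we use goes
back to Riemann, see Copson \cite{Cop58}, and equivalent kernels appear in the
work of Yagdjian and Galstian \cite{YG09} and of Palmieri \cite{Pal19}. Pointwise
arguments based on the free fundamental solution were applied to blow up by
Caffarelli and Friedman \cite{CF86}. From \cite{DS12,DS14} we take the unknown
$\partial_r(r\psi)$, the Lyapunov--Perron correction of the data, and the choice
of $T$ by the intermediate value theorem, but none of the results of those
papers. What appears to be new is the kernel bound of Lemma~\ref{le:kernel} and
the observation that it can replace the whole linear theory. Our argument is
specific to the radial problem in three dimensions.

\subsection{Outline of the proof}
After scaling $T$ to $1$, the function $w=\partial_r(r(\psi-\psi^1))$ is even in
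$r$ and satisfies a one-dimensional wave equation with potential
$\nu(\nu+1)(1-t)^{-2}$. The linearized equation has the growing solution
$(1-t)^{-\nu}$, which comes from time translation. A Taylor expansion of the
Riemann function shows that, up to a multiple of this solution, even integrable
forcing terms produce bounded solutions. Conversely, if $w$ is bounded, then the
nonlinear term is $O((1-t)^{a-2})$, which is integrable over the cone. This gives
a contraction on bounded functions, and the choice of $T$ removes the growing
term. Once $w$ is bounded, the convergence rate follows from the energy
inequality for the free wave equation.

\subsection{Notation}
All constants, including those implicit in $\lesssim$ and $O(\cdot)$, depend only
on $p$. We write $G(y):=|y|^{p-1}y$, $\Box:=\partial_t^2-\partial_r^2$, and
$u[t]:=(u(t,\cdot),\partial_tu(t,\cdot))$. The words even and odd refer to the
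variable $r$. For a point $z=(t,r)$ let
\[ D(z):=\{(t',r'): 0\le t'\le t,\ |r-r'|\le t-t'\}. \]
We say that a continuous function $u$ on $\mc C_T$ \emph{solves} $\Box u=F$,
$u[0]=(u_0,u_1)$, if d'Alembert's formula
\begin{equation}\label{eq:dAlembert}
u(t,r)=\frac{u_0(r+t)+u_0(r-t)}2+\frac12\int_{r-t}^{r+t}u_1
+\frac12\int_{D(t,r)}F
\end{equation}
holds in $\mc C_T$. If $(u_0,u_1)\in H^1\times L^2$ and $F$ is continuous, then
\begin{equation}\label{eq:char}
(\partial_t\pm\partial_r)u(t,r)=(u_1\pm u_0')(r\pm t)
+\int_0^tF(t',r\pm(t-t'))\,dt'.
\end{equation}

\subsection{The higher energy norm and the main result}
The local higher energy space $\mc E^h(R)$ of \cite{DS14} is the completion of
$C^2[0,R]\times C^1[0,R]$ in the norm
\[ \|(f,g)\|_{\mc E^h(R)}^2:=\|(rf)'\|_{H^1(0,R)}^2+\|rg\|_{H^1(0,R)}^2 . \]
By density of polynomials, it consists of the pairs $(f,g)$ for which
$rf\in H^2(0,R)$ and $rg\in H^1(0,R)$, with both functions vanishing at $r=0$.

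\begin{definition}\label{def:sol}
A \emph{radial solution} of Eq.~\eqref{eq:main} in $\mc C_T$ with data $(f,g)$ is
an even continuous function $\psi:\mc C_T\to\R$ such that $r\psi$ solves
$\Box(r\psi)=rG(\psi)$, $(r\psi)[0]=(rf,rg)$.
\end{definition}

This is Duhamel's formula for radial waves in three dimensions.

\begin{theorem}[Main result, precise formulation]\label{thm:main}
Fix $p>3$. There are constants $\eta_0,C>0$ with the following property. Let
$(f,g)$ be radial data with
\[ \eta:=\|(f,g)-\psi^1[0]\|_{\mc E^h(\frac32)}\le\eta_0. \]
Then there is a $T\in(\frac12,\frac32)$ with $|T-1|\le C\eta$ such that
Eq.~\eqref{eq:main} has a unique radial solution $\psi$ in $\mc C_T$ with data
$(f,g)$. This solution satisfies $|\psi-\psi^T|\le C\eta$ in $\mc C_T$ and
\begin{equation}\label{eq:rate}
(T-t)^{\frac{p+3}{2(p-1)}}\,\|\psi[t]-\psi^T[t]\|_{\mc E^h(T-t)}
\le C\eta\,(T-t)^{\frac2{p-1}}
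\end{equation}
for all $t\in[0,T)$. Moreover, the map $t\mapsto\psi[t]((T-t)\,\cdot)$ is
continuous from $[0,T)$ to $\mc E^h(1)$.
\end{theorem}

\begin{remark}
The theorem of \cite{DS14} has $C_\varepsilon(T-t)^{\frac2{p-1}-\varepsilon}$ on
the right-hand side of \eqref{eq:rate}, so it follows from
Theorem~\ref{thm:main}. Solutions are defined there by Duhamel's formula in
similarity coordinates. If the potential term is moved from the generator to the
forcing, that formula becomes the one in Definition~\ref{def:sol}, with the added
requirement of continuity in $\mc E^h(1)$. Thus we prove existence in the class
used in \cite{DS14}, and uniqueness in a larger class.
\end{remark}

\subsection{One-dimensional formulation}\label{sec:1d}
The scaling $\psi\mapsto T^a\psi(Tt,Tr)$ takes solutions in $\mc C_T$ with data
$(f,g)$ to solutions in $\mc C:=\mc C_1$ with data
\[ (f_T,g_T):=\big(T^af(T\,\cdot),\,T^\nu g(T\,\cdot)\big), \]
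and it takes $\psi^T$ to $\psi^1$. We therefore work in $\mc C$ and abbreviate
$s:=1-t$, $s':=1-t'$. We look for a solution of the form
\[ \psi=\psi^1+Kw,\qquad Kw(t,r):=\int_0^1w(t,\theta r)\,d\theta, \]
with $w$ even and continuous. Then $\partial_r(rKw)=w$, and hence
\[ \partial_r\big(rG(\psi)\big)=G(\psi)+G'(\psi)(w-Kw)=G(\psi^1)+Vw+N(w). \]
Here, by the homogeneity of $G$ and the identity $G'(c)=pa\nu=\nu(\nu+1)$,
\begin{gather*}
V:=\nu(\nu+1)s^{-2},\qquad N(w):=s^{-a-2}\,n(s^aKw,s^aw),\\
n(y_1,y_2):=G(c+y_1)-G(c)+G'(c+y_1)(y_2-y_1)-G'(c)y_2 .
\end{gather*}
Since $\psi^1[0]=(c,ac)$, we arrive at the problem
\begin{equation}\label{eq:w}
\Box w=Vw+N(w),\qquad w[0]=\mb d_T:=\big((rf_T)'-c,\ (rg_T)'-ac\big).
\end{equation}
If $w$ solves \eqref{eq:w}, then $\psi$ is a radial solution with data
$(f_T,g_T)$. Indeed, insert $rf_T$, $rg_T$, and $rG(\psi)$ into the right-hand
side of \eqref{eq:dAlembert}. The result is odd. Its $r$-derivative is obtained
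by differentiating the three inputs, so it equals $\psi^1+w$. The result is
therefore $r\psi$.

\section{Linear perturbation theory}

In this section we solve $\Box w=Vw+F$ in $\mc C$ and isolate the growing part of
the solution.

\subsection{The function spaces}
We use the Banach spaces $\mc H$, $\mc X$, and $\mc Y$ of even elements of
\[ H^1(-1,1)\times L^2(-1,1),\qquad C_b(\mc C),\qquad\text{and}\qquad
L^1(\mc C), \]
respectively, where $C_b$ denotes the bounded continuous functions with the
supremum norm. The \emph{symmetry mode} $s^{-\nu}$ solves $\Box w=Vw$ with data
\[ \mb m:=(1,\nu)\in\mc H. \]

\subsection{The Riemann function}
Let $P=P_\nu$ be the Legendre function of the first kind. It is smooth on
$[1,\infty)$ and satisfies
\begin{equation}\label{eq:Legendre}
(\xi^2-1)P''(\xi)+2\xi P'(\xi)=\nu(\nu+1)P(\xi),\qquad P(1)=1.
\end{equation}
For $\xi\ge1$ it is given by Laplace's integral \cite[Eq.~14.12.7]{DLMF},
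\[ P(\xi)=\frac{\xi^\nu}\pi\int_0^\pi
\Big(1+\sqrt{1-\xi^{-2}}\,\cos\theta\Big)^\nu d\theta . \]
Put $\gamma:=\frac1\pi\int_0^\pi(1+\cos\theta)^\nu d\theta$. Since $y^\nu$ is
Lipschitz on $[0,2]$, we have $\xi^{-\nu}P(\xi)=\gamma+O(\xi^{-2})$. As $\nu<2$,
this gives
\begin{equation}\label{eq:asym}
P(\xi)=\gamma\xi^\nu+O(1)\qquad\text{for }\xi\ge1.
\end{equation}
For points $z=(t,r)$ and $z'=(t',r')$ of $\mc C$ we set
\[ \xi(z,z'):=\frac{s^2+s'^2-(r-r')^2}{2ss'}
=1+\frac{(t-t')^2-(r-r')^2}{2ss'} \]
and define the Riemann function by
\[ \mc R(z,z'):=\begin{cases}P(\xi(z,z'))&\text{if }z'\in D(z),\\
0&\text{otherwise.}\end{cases} \]
The next lemma is classical. We include its proof for completeness.

\begin{lemma}\label{le:Riemann}
For $F\in\mc Y$, the function
$U(z):=\frac12\int_{\mc C}\mc R(z,z')F(z')\,dz'$ is even and continuous on
$\mc C$, and it solves $\Box U=VU+F$, $U[0]=(0,0)$.
\end{lemma}

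\begin{proof}
The kernel is invariant under $(r,r')\mapsto(-r,-r')$ and is bounded for
$t\le t_0<1$. Hence $U$ is even, and it is continuous by dominated convergence.

Fix $z'$. From $\partial_s\xi=\frac1{s'}-\frac\xi s$ and
$\partial_r\xi=-\frac{r-r'}{ss'}$ we find
\[ (\partial_t\xi)^2-(\partial_r\xi)^2=s^{-2}(\xi^2-1),\qquad
\Box\xi=2s^{-2}\xi . \]
By \eqref{eq:Legendre}, $\Box P(\xi)=VP(\xi)$ in the forward cone of $z'$, and
$P(\xi)=1$ on the two null lines which bound this cone. For $z'\in D(z)$,
integrate this equation over the rectangle with null sides and opposite vertices
$z'$ and $z$. Since $P(\xi)=1$ at the three vertices other than $z$, we obtain
\[ \mc R(z,z')=1_{D(z)}(z')
+\frac12\int_{D(z)}V(\zeta)\mc R(\zeta,z')\,d\zeta . \]
For $z'\notin D(z)$ all three terms vanish, so the identity holds for every $z'$.
Multiply it by $\frac12F(z')$ and integrate in $z'$. Fubini's theorem gives
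$U(z)=\frac12\int_{D(z)}(F+VU)$.
\end{proof}

\subsection{Kernel bounds}
The following estimate is the heart of the proof. Define the bounded function
\[ \chi(z'):=\gamma\Big(\frac{s'^2-r'^2}{2s'}\Big)^\nu,\qquad z'\in\mc C. \]

\begin{lemma}\label{le:kernel}
Write $\mc R_\pm:=\mc R(z,(t',\pm r'))$. Then, uniformly in $z,z'\in\mc C$,
\[ \tfrac12(\mc R_++\mc R_-)=s^{-\nu}\chi(z')+O(1). \]
\end{lemma}

\begin{proof}
We have $\xi_\pm:=\xi(z,(t',\pm r'))=A+B\pm Q$, where
\[ A:=\frac{s'^2-r'^2}{2ss'},\qquad B:=\frac{s^2-r^2}{2ss'},\qquad
Q:=\frac{rr'}{ss'}, \]
and $s^{-\nu}\chi(z')=\gamma A^\nu$. Since $|r|\le s$ and $|r'|\le s'$,
\[ 0\le A\le\frac{s'}{2s},\qquad 0\le B\le\frac{s}{2s'},\qquad |Q|\le1. \]
If $s'<s$, then $\mc R_\pm=0$ and $A\le\frac12$, so the claim holds. Let
$s'\ge s$. Then $B\le\frac12$, and $\mc R_\pm$ equals $P(\xi_\pm)$ if
$\xi_\pm\ge1$ and vanishes otherwise. If $A\le2$, then $\xi_\pm\le\frac72$ and
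all terms are bounded.

Finally, let $A>2$, so that $\xi_\pm>1$. The second derivative of $y^\nu$ is
bounded on $[1,\infty)$ because $\nu<2$, and $|B\pm Q|\le\frac32$. Hence
\eqref{eq:asym} and Taylor's theorem give
\[ \mc R_\pm=\gamma A^\nu+\gamma\nu A^{\nu-1}(B\pm Q)+O(1). \]
The terms containing $Q$ cancel in the average, and
$A^{\nu-1}B\le AB\le\frac14$.
\end{proof}

\subsection{A uniform bound for the linearized evolution}

\begin{proposition}\label{pr:linear}
There are bounded linear maps $W:\mc H\times\mc Y\to\mc X$ and
$\ell:\mc H\times\mc Y\to\R$ such that $w=W(\mb e,F)$ solves
\[ \Box w=Vw+F,\qquad w[0]=\mb e-\ell(\mb e,F)\,\mb m . \]
\end{proposition}

\begin{proof}
We first move the data $\mb e=(e_0,e_1)$ into the forcing term. Let $h$ solve
$\Box h=0$, $h[0]=(e_0,e_0+e_1)$. By \eqref{eq:dAlembert} and \eqref{eq:char},
\[ \|h\|_{\mc X}+\|\partial_th\|_{\mc Y}\lesssim\|\mb e\|_{\mc H}. \]
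The function $sh$ solves $\Box(sh)=-2\partial_th$, $(sh)[0]=\mb e$. This is the
product rule for smooth $\mb e$, and it follows by density in general. Put
\[ \tilde F:=F+2\partial_th+Vsh . \]
Since $Vs=\nu(\nu+1)/s$ is integrable over $\mc C$, we have
$\|\tilde F\|_{\mc Y}\lesssim\|\mb e\|_{\mc H}+\|F\|_{\mc Y}$. Let $U$ be the
solution of $\Box U=VU+\tilde F$ from Lemma~\ref{le:Riemann}, and define
\[ \ell(\mb e,F):=\frac12\int_{\mc C}\chi\tilde F,\qquad
W(\mb e,F):=sh+U-\ell(\mb e,F)\,s^{-\nu}. \]
Then $W(\mb e,F)$ solves the stated problem, and
$|\ell(\mb e,F)|\lesssim\|\tilde F\|_{\mc Y}$. As $\tilde F$ is even, we may
replace $\mc R$ by $\frac12(\mc R_++\mc R_-)$ in the definition of $U$.
Lemma~\ref{le:kernel} now yields
$|U-\ell(\mb e,F)s^{-\nu}|\lesssim\|\tilde F\|_{\mc Y}$ throughout $\mc C$.
\end{proof}

\section{Nonlinear perturbation theory}

We now solve \eqref{eq:w} in the ball
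$\mc X_\delta:=\{w\in\mc X:\|w\|_{\mc X}\le\delta\}$, first with corrected data
and then with the true data. Throughout, $(f,g)$ and $\eta$ are as in
Theorem~\ref{thm:main}.

\subsection{Estimates for the nonlinearity and the data}

\begin{lemma}\label{le:N}
We have $N(0)=0$. For $\delta\le1$ and $w,\tilde w\in\mc X_\delta$,
\[ |N(w)-N(\tilde w)|\lesssim\delta s^{a-2}\|w-\tilde w\|_{\mc X}
\quad\text{in }\mc C, \]
and therefore
$\|N(w)-N(\tilde w)\|_{\mc Y}\lesssim\delta\|w-\tilde w\|_{\mc X}$.
\end{lemma}

\begin{proof}
We have $n(0,0)=0$ and
\[ \partial_1n=G''(c+y_1)(y_2-y_1),\qquad \partial_2n=G'(c+y_1)-G'(c). \]
Since $G\in C^2(\R)$, it follows that $|\nabla n|\lesssim\delta s^a$ for
$|y_1|,|y_2|\le\delta s^a$. The first bound follows from the mean value theorem
and $\|Kw\|_{\mc X}\le\|w\|_{\mc X}$. The second follows from
$\int_{\mc C}s^{a-2}=2/a$.
\end{proof}

\begin{lemma}\label{le:data}
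The map $T\mapsto\mb e_T:=\mb d_T-ac(T-1)\mb m$ is continuous from
$[\frac12,\frac32]$ to $\mc H$, and $\|\mb e_T\|_{\mc H}\lesssim\eta+(T-1)^2$.
\end{lemma}

\begin{proof}
The even functions $b_0:=(rf)'-c$ and $b_1:=(rg)'-ac$ have norm $O(\eta)$ in
$H^1(-\frac32,\frac32)$ and $L^2(-\frac32,\frac32)$, respectively, and
\[ \mb d_T=\big(T^ab_0(T\,\cdot),\,T^\nu b_1(T\,\cdot)\big)
+\big(c(T^a-1),\,ac(T^\nu-1)\big). \]
The first pair is $O(\eta)$ in $\mc H$. It is continuous in $T$ because dilations
are strongly continuous on $H^1$ and $L^2$. The second pair is smooth in $T$ and
equals $ac(T-1)\mb m+O((T-1)^2)$.
\end{proof}

\subsection{Existence for corrected data}

\begin{proposition}\label{pr:fixed}
There are constants $M,\eta_0>0$ such that the following holds for
$\eta\le\eta_0$ and $\delta:=M\eta$. We have $\delta\le\frac14$, and for each
$T\in[1-\delta,1+\delta]$ there are $w_T\in\mc X_\delta$ and $\ell_T\in\R$ such
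that $w_T$ solves
\begin{equation}\label{eq:corrected}
\Box w_T=Vw_T+N(w_T),\qquad
w_T[0]=\mb d_T-\big[ac(T-1)+\ell_T\big]\mb m .
\end{equation}
The number $\ell_T$ is continuous in $T$ and satisfies $|\ell_T|\le ac\,\delta$.
\end{proposition}

\begin{proof}
By Proposition~\ref{pr:linear} and Lemmas~\ref{le:N} and \ref{le:data}, there is
a constant $C_0$ such that, whenever $|T-1|\le\delta\le\frac14$ and
$w,\tilde w\in\mc X_\delta$,
\begin{align*}
\|W(\mb e_T,N(w))\|_{\mc X}+|\ell(\mb e_T,N(w))|&\le C_0(\eta+\delta^2),\\
\|W(\mb e_T,N(w))-W(\mb e_T,N(\tilde w))\|_{\mc X}
&\le C_0\delta\|w-\tilde w\|_{\mc X}.
\end{align*}
Let $\kappa:=\min\{1,ac\}$ and $M:=2C_0/\kappa$, and take $\eta_0$ so small that
$M\eta_0\le\min\{\frac14,\frac1M\}$. Then $C_0(\eta+\delta^2)\le\kappa\delta$ and
$C_0\delta\le\frac12$. Thus $w\mapsto W(\mb e_T,N(w))$ is a contraction of
$\mc X_\delta$. Let $w_T$ be its fixed point and put
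$\ell_T:=\ell(\mb e_T,N(w_T))$. Then $|\ell_T|\le ac\,\delta$, and
\eqref{eq:corrected} holds by Proposition~\ref{pr:linear}. Finally,
\[ \|w_T-w_{T'}\|_{\mc X}\le\|W\|\,\|\mb e_T-\mb e_{T'}\|_{\mc H}
+\tfrac12\|w_T-w_{T'}\|_{\mc X}, \]
so $w_T$, and with it $\ell_T$, is continuous in $T$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Existence.} Let $\delta=M\eta$ be as in Proposition~\ref{pr:fixed}. The
continuous function $ac(T-1)+\ell_T$ is nonpositive at $T=1-\delta$ and
nonnegative at $T=1+\delta$. Fix a zero $T$ in this interval. Then
$w:=w_T\in\mc X_\delta$ solves \eqref{eq:w}. By Section~\ref{sec:1d},
$\psi^1+\varphi$ with $\varphi:=Kw$ is a radial solution in $\mc C$ with data
$(f_T,g_T)$, and $|\varphi|\le\delta$. Scaling back, we obtain the solution
\[ \psi(t,r):=\psi^T(t,r)+T^{-a}\varphi(t/T,r/T) \]
in $\mc C_T$ with data $(f,g)$, and $|\psi-\psi^T|\lesssim\eta$.

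\emph{Convergence rate.} We have $\|\mb d_T\|_{\mc H}\lesssim\eta$ by
Lemma~\ref{le:data}. The forcing term $Vw+N(w)$ is continuous, and it is
$O(\eta s^{-2})$ by Lemma~\ref{le:N}. Its norm in $L^2(-s,s)$ is therefore
$O(\eta s^{-3/2})$. Formula \eqref{eq:char} and Minkowski's inequality give
\[ \|(\partial_t\pm\partial_r)w(t,\cdot)\|_{L^2(-s,s)}
\lesssim\eta+\eta\int_s^1\sigma^{-3/2}\,d\sigma\lesssim\eta s^{-1/2}. \]
Since $\partial_r(r\varphi)=w$ and $r\partial_t\varphi=\int_0^r\partial_tw$, we
conclude that
\begin{equation}\label{eq:final}
\|\varphi[t]\|_{\mc E^h(s)}\lesssim\|w(t,\cdot)\|_{H^1(0,s)}
+\|\partial_tw(t,\cdot)\|_{L^2(0,s)}\lesssim\eta s^{-1/2}.
\end{equation}
Scaling back multiplies each of the four integrals in the norm by a fixed power
of $T\in[\frac34,\frac54]$. Hence
\[ \|\psi[t]-\psi^T[t]\|_{\mc E^h(T-t)}\lesssim\eta\,(T-t)^{-1/2}, \]
and this is \eqref{eq:rate} because $\frac{p+3}{2(p-1)}=\frac12+\frac2{p-1}$.

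\emph{Continuity.} Evaluate \eqref{eq:char} for $w$ at $r=s\rho$,
$\rho\in[-1,1]$. The first term on the right is a translate and dilate of a fixed
$L^2$ function, and the second is jointly continuous in $(t,\rho)$. So
$t\mapsto w[t](s\,\cdot)$ is continuous from $[0,1)$ to $\mc H$. The relations
between $\varphi$ and $w$ used for \eqref{eq:final} then give the asserted
continuity in $\mc E^h(1)$.

\emph{Uniqueness.} Let $\tilde\psi$ be another radial solution in $\mc C_T$ with
the same data, and put
$\mu(t):=\max_{|r|\le T-t}|r(\psi-\tilde\psi)(t,r)|$. Fix $t_0<T$. Both solutions
are bounded for $t\le t_0$, so
$|G(\psi)-G(\tilde\psi)|\le L|\psi-\tilde\psi|$ there, for some $L$. By
\eqref{eq:dAlembert},
\[ \mu(t)\le L\int_0^t(t-t')\mu(t')\,dt'\qquad\text{for }t\le t_0. \]
Gronwall's inequality gives $\mu=0$ on $[0,t_0]$. As $t_0$ was arbitrary,
$\tilde\psi=\psi$.
\end{proof}

\end{document}
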